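\documentclass[11pt]{article}
\usepackage{fullpage,booktabs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{s_{\mathrm{init}}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{top}

\title{Hardness of Optimal Extensive-Form Correlation\\ in Infinite-Horizon Turn-Taking Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal extensive-form correlated equilibria (EFCE) of two-player turn-taking stochastic games. With a finite horizon, they can be computed up to error $\eps$ in time polynomial in the size of the game and $\log(1/\eps)$. With an infinite horizon and discounting, the known running times are polynomial in $1/\eps$. We show that a polylogarithmic dependence is impossible there unless $\mathsf{P}=\NP$. For every fixed rational discount factor, it is $\NP$-hard to distinguish optimal welfare at least $1$ from optimal welfare $0$. This holds without chance moves, with two actions per state, and even if incentive constraints may be violated by an exponentially small amount. We also show that some optimal mediator has linearly many memory states. As a result, the approximate decision problem with $\eps$ given in binary is $\NP$-complete.
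\end{abstract}

\section{Introduction}

{\em How much can two parties achieve together when either one can walk away?}
Consider a supplier and a manufacturer who have no enforceable contract. The supplier invests today only if she expects enough orders later, and the manufacturer places those orders only if he expects her to invest again. Every promise is backed by a later promise in the opposite direction. If the relationship has a last day, we can start there and work out which promises are credible. If it has none, we must find a whole system of promises that supports itself.

A standard model for such a relationship is a {\em turn-taking stochastic game}. In each state one player chooses an action, which determines both players' rewards and the distribution of the next state. A mediator recommends actions one at a time, possibly at random and depending on the past. Her plan is an {\em extensive-form correlated equilibrium} (EFCE) if no player ever gains by disobeying \cite{vsf}.

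There are good reasons to expect that the best such plan is easy to find. There are only two players, nobody has private information, and the set of equilibrium utilities is convex. Indeed, for a finite horizon, Zhang, Cheng and Conitzer \cite{zcc23} compute an optimal EFCE up to error $\eps$ in time polynomial in the size of the game and $\log(1/\eps)$. With a fixed discount factor, moreover, all rewards after the first $O(\log(1/\eps))$ steps are worth at most $\eps$. Yet the best guarantee we know of for the infinite horizon, due to Gan and Majumdar \cite{gm}, is polynomial in $1/\eps$. This leaves the following question:
\begin{quote}
\em Can an optimal EFCE of a two-player turn-taking discounted game be computed in polynomial time, either exactly or to a given number of bits of precision?
\end{quote}

\subsection{Our Results}

The answer is no, unless $\mathsf{P}=\NP$. {\em For every fixed rational discount factor, optimizing over EFCE to a given number of bits is $\NP$-complete} (see Theorem~\ref{thm:main}). The hard games are deterministic and have at most two actions per state. If incentive constraints must hold exactly, then the optimal welfare cannot be approximated within any factor, or within an additive error below $1/2$.

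Our reduction builds a game around one feedback loop. The largest utility $x$ that can be promised to the first player at a certain state determines the largest utility $F(x)$ that could be promised on the previous visit. Cooperation is sustainable when $F(x)\ge x$. Although the set of equilibrium utilities is convex, $F$ need not be concave. We arrange for $F$ to approach the diagonal exponentially many times, and to touch it only at points that encode satisfying assignments of a formula. The main difficulty is that games offer no subtraction: having more continuation utilities available never hurts the mediator. We therefore compute $F$ with monotone operations only.

For the upper bound, we show that some optimal mediator has $O(nm)$ memory states in a game with $n$ states and $m$ actions. Rounding her probabilities gives a short certificate. This part allows chance moves and a discount factor given in binary.

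\subsection{Related Work}

The two closest papers are \cite{zcc23} and \cite{gm}. The first treats our class of games with a finite horizon. The second treats infinite-horizon games by iterating on sets of utilities, an approach that goes back to \cite{aps,mg}. For a fixed number of agents and a fixed discount factor, its running time is polynomial in the input size and the inverse errors. Gan and Majumdar also show that, in their model, optimal policies may need irrational probabilities, and constant-factor approximation is $\NP$-hard if incentive constraints are not relaxed. That model allows many agents, simultaneous moves, chance moves, and a mediator with a reward of her own. Our lower bound uses none of these features.

Other hardness results rely on imperfect information \cite{vsf}, or concern stationary equilibria \cite{dgz,jms}. Our games have perfect information, and the mediator may use the whole history.

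Our upper bound adapts known ideas. Abreu and Sannikov \cite{as} and Abreu, Brooks and Sannikov \cite{abs} bound the number of extreme equilibrium utilities of two-player games by counting the points at which incentive constraints bind. Zhang, Cheng and Conitzer \cite{zcc22} represent an optimal policy under participation constraints by a direction in utility space, which is redrawn only when a constraint binds. Lemma~\ref{lem:memory} combines this count with this representation.

In the lower bound, the idea of hiding a witness as an extreme fixed point of a one-dimensional monotone map appears in \cite{epry}, where the map is an arbitrary Boolean circuit. The encoding of assignments by residues is from \cite{sm}. Describing a conic by repeated halving is familiar from \cite{bn,yar}; we need a version without subtraction.

\section{Preliminaries}

We define the problem, explain what goes wrong with the finite-horizon methods, and introduce the utility sets used in the proofs.

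\subsection{Problem Setup}

\paragraph{The game.}
There are $n$ states, including an initial state $\si$, and at most $m$ actions per state. In state $s$, the acting player $\ap(s)\in\{1,2\}$ chooses an action $a$. The players receive rewards $r(s,a)\in[-1,1]^2$, and the next state is $s'$ with probability $P(s,a,s')$. Rewards $t$ steps ahead are multiplied by $\delta^t$, where $\delta\in(0,1)$. The game is {\em deterministic} if all transition probabilities are $0$ or $1$. An action {\em ends the game} if it leads to an absorbing state with zero rewards.

\paragraph{Policies and equilibria.}
A policy $\pi$ maps a history $h$ and a current state $s$ to a distribution over recommended actions. Let $u^\pi(s)\in\bR^2$ be the expected discounted utilities when play starts in $s$. Let $Q^\pi(h,s,a)\in\bR^2$ be the expected onward utilities, conditioned on reaching $(h,s)$ and recommending $a$, and discounted from that step.

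The {\em punishment value} $p_i(s)$ is the value of the zero-sum game from $s$ in which player $i$ maximizes her utility and the opponent minimizes it. The vector $p_i$ is the unique solution of Shapley's equations, and both sides have optimal deterministic stationary strategies \cite{shapley}. For $\eps\ge0$, a policy is an {\em $\eps$-EFCE} if
\begin{equation}\label{eq:ic}
Q^\pi_i(h,s,a)\ge p_i(s)-\eps,\qquad i=\ap(s),
\end{equation}
for every $(h,s,a)$ that occurs with positive probability. An EFCE is a $0$-EFCE. This is the usual description of an equilibrium by its path of play (see \cite{zcc23}). Condition \eqref{eq:ic} is necessary because a player can always switch to her max-min strategy. It is sufficient because the mediator can answer a deviation by recommending maximal punishment.

\paragraph{The computational problem.}
For an objective $\alpha\in[-1,1]^2$, let $\OPT$ be the supremum of $\alpha\cdot u^\pi(\si)$ over all EFCE. Welfare is the case $\alpha=(1,1)$. The input to the promise problem \textsc{Gap-EFCE} is a game, an objective, a target $b$ and an error $\eps>0$, with all numbers rational and written in binary. The answer must be yes if $\OPT\ge b$, and no if no $\eps$-EFCE has objective value at least $b-\eps$.

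\subsection{Why Finite-Horizon Methods Do Not Carry Over}

One might cut the game off after many steps and solve the truncated game. This can destroy all cooperation, as a standard example shows (compare \cite[Figure~1]{gm}).

\begin{example}
Two players alternate, and $\delta=1/2$. The acting player can end the game with no rewards, or pay $1/4$ to give the other player $1$. Paying forever is an EFCE, since the acting player always expects $1/3$ and her punishment value is $0$. In any truncation the last player to move will not pay, and by induction nobody pays.
\end{example}

One might instead follow \cite{zcc23} and compute only the utilities at which constraints bind. That algorithm finds these points from the last state to the first. In a game with cycles they depend on one another. The resulting system is not a linear program, because each unknown continuation utility is multiplied by an unknown probability.

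\subsection{Utility Sets}

For a given $\eps\ge0$, let $W_s$ be the set of vectors $u^\pi(s)$ over all $\eps$-EFCE $\pi$ of the game started in $s$. Let $H_s=\{u\in\bR^2: u_{\ap(s)}\ge p_{\ap(s)}(s)-\eps\}$.

\begin{lemma}\label{lem:sets}
Each $W_s$ is nonempty and bounded. Every point of $W_s$ is a convex combination of points of $H_s$ of the form $r(s,a)+\delta\sum_{s'}P(s,a,s')\,u_{a,s'}$ with $u_{a,s'}\in W_{s'}$.
\end{lemma}
\begin{proof}
If each player follows her own stationary max-min strategy, then \eqref{eq:ic} holds. Boundedness follows from discounting. For the last claim, condition on the first action and the next state. The continuation of an $\eps$-EFCE after such an event of positive probability is again an $\eps$-EFCE.
\end{proof}

\section{Our Reduction and Analysis}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix any rational $\delta\in(0,1)$.
\begin{enumerate}
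\item[(i)] Given a 3-CNF formula, one can compute in polynomial time a rational $\eps>0$ and a deterministic two-player turn-taking game with discount factor $\delta$ and at most two actions per state, with the following properties. If the formula is satisfiable, some EFCE has welfare at least $1$. Otherwise, every $\eps$-EFCE gives both players utility $0$.
\item[(ii)] \textsc{Gap-EFCE} is in $\NP$, and deciding whether $\OPT\ge b$ is in $\exists\bR$. Both claims hold with chance moves and with $\delta$ part of the input.
\end{enumerate}
In particular, \textsc{Gap-EFCE} is $\NP$-complete as a promise problem.
\end{theorem}

We first explain the idea and describe the game. The proof is in Section~\ref{sec:proof}.

\subsection{Overview of the Reduction}

\paragraph{Promises as numbers.}
Suppose player 2 can quit at some state and receive $0$. We regard this state as storing a number: the most that player 1 can get from there while player 2 is willing to stay. A free choice between two such states computes the maximum of their numbers, up to discounting. We can also compute a weighted average without a chance move. We attach a large transfer in favor of player 1 to one option, and an opposite transfer to the other. The mediator then uses the first option exactly as often as player 2 tolerates, and the sizes of the transfers determine this probability. In this way the game evaluates a monotone circuit $A$ on a stored number $x$.

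\paragraph{Closing the loop.}
Discounting shrinks the output of the circuit by a large factor. To undo this, we convert the output into a promise to player 2 and back into a promise to player 1, at favorable exchange rates. This step uses the incentive constraints of both players. The conversion is not linear, and the new promise is $A(x)/(1+A(x))$. We feed it back into the circuit. A promise $x\in(0,1)$ then sustains itself when
\[
A(x)\ge\varphi(x),\qquad\text{where }\varphi(x)=\frac{x}{1-x}.
\]

\paragraph{Encoding a formula.}
Write $x=1-1/t$, and read an integer $t$ as a truth assignment through its residues. For each clause, we take the upper envelope of tangents to $\varphi$ at integers $t$ that satisfy the clause. This envelope has exponentially many pieces, but it has a small monotone circuit. Let $A$ be the average of the envelopes. Then $A\le\varphi$, with equality only if $t$ satisfies every clause.

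\subsection{Constructing the Game}\label{sec:game}

Let $\gamma=\delta^2$. A {\em discounted circuit} is a sequence of functions $f_0,\dots,f_J$ of one real variable, called gates, with $f_0(x)=x$ and $f_1(x)=0$. Each gate $f_v$ with $v\ge1$ has one of the forms
\[
c,\qquad \gamma\max\{f_a,f_b\},\qquad \gamma\bigl(\theta f_a+(1-\theta)f_b\bigr),
\]
where $a,b<v$, and $c\in[-1,1]$ and $\theta\in[0,1]$ are rational. We build the game from such a circuit and a rational scale $\zeta\in(0,1/8]$. Set
\[
\nu=\frac{1-\gamma}{J},\qquad \kappa_v=1+(J-v)\nu,\qquad B_v=\kappa_v+\frac{\nu}{2},\qquad \tau=\frac{12}{\nu},\qquad Z=\frac{4\tau}{\gamma}+3.
\]
Thus $\kappa_v$ decreases from $\kappa_0=2-\gamma$ to $\kappa_J=1$. We use rewards in $[-Z,Z]$, and divide them by $Z$ at the end of the proof.

\paragraph{Checkpoints.}
A {\em checkpoint} is a state whose acting player, called its {\em keeper}, can quit or stay. Quitting ends the game and pays $0$ to the keeper and $-Z$ to the other player. There are two kinds of checkpoints.
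\begin{itemize}
\item At a {\em leaf}, staying ends the game with a specified reward vector.
\item At a {\em fork}, staying pays nothing and leads to a {\em choice state} with two actions. An action $e$, written $d_e\to g_e$, pays the vector $d_e/\delta$ and leads to the checkpoint $g_e$. The two checkpoints $g_e$ have the same keeper, and that keeper's opponent acts in the choice state.
\end{itemize}
So staying at a fork, taking $e$, and continuing with utilities $u$ from $g_e$ is worth $d_e+\gamma u$.

\paragraph{The game.}
There are checkpoints $0,1,\dots,J$, one for each gate, and two more called $Y$ and $O$. They are listed in Table~\ref{tab:game}. All coordinates of all vectors $d_e$ have absolute value at most $2\tau$. In the initial state, player 1 chooses {\em out} or {\em in}. Out ends the game with rewards $(0,0)$. In pays $(-3\delta/4,\,Z)$ and leads to checkpoint $0$.

\begin{table}[ht]
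\centering
\begin{tabular}{llll}
\toprule
Checkpoint & Keeper & Kind & Reward or actions\\
\midrule
$v\ge1$, constant & 2 & leaf & $(c,0)$\\
$v\ge1$, maximum & 2 & fork & $(0,0)\to a$;\quad $(0,0)\to b$\\
$v\ge1$, average & 2 & fork & $\tau(1-\theta)(B_v,-1)\to a$;\quad $-\tau\theta\,(B_v,-1)\to b$\\
$Y$ & 1 & fork & $(0,0)\to J$;\quad $(-2\gamma\zeta,\,1/2)\to 1$\\
$O$ & 1 & leaf & $(0,0)$\\
$0$ & 2 & fork & $(0,0)\to Y$;\quad $(2,\,-\gamma/2)\to O$\\
\bottomrule
\end{tabular}
\caption{The checkpoints of the game.}
\label{tab:game}
\end{table}

\subsection{Remarks and Extensions}

\paragraph{Credible threats.}
Some definitions require obedience after deviations as well. The equilibrium we construct for a satisfiable formula is supported by a subgame-perfect punishment (Lemma~\ref{lem:complete}), so the hardness of optimizing over exact equilibria holds under these definitions too. It also holds if all recommendations are public.

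\paragraph{Two-sided participation constraints.}
For an unsatisfiable formula, we use only that a player who can leave must expect at least her outside option. Exact optimization is therefore also hard for a planner who chooses all actions herself, and must give each of two parties nonnegative onward utility in the states where that party may leave. This is a form of the two-sided limited commitment problem of contract theory \cite{tw}.

\paragraph{Nonnegative rewards.}
Replacing every reward $r$ by $(r+1)/2$, including those of the absorbing state, preserves incentives. So approximation within a small additive constant remains hard for rewards in $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first two lemmas build the circuit, the next two analyze the game, and the last one bounds the mediator's memory.

A {\em monotone circuit} has one input $x$. Each of its other gates is a rational constant, the maximum of two earlier gates, or a linear combination of two earlier gates with nonnegative rational coefficients.

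\begin{lemma}\label{lem:circuit}
Given a 3-CNF formula with $k$ clauses, one can construct in polynomial time a monotone circuit $A$ such that:
\begin{enumerate}
\item[(a)] if the formula is satisfiable, then $A(x^*)=\varphi(x^*)$ for some $x^*\in[3/4,1)$;
\item[(b)] otherwise, $A(x)\le\varphi(x)-(1-x)/(4k)$ for all $x<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Associate the $j$-th variable with the $j$-th prime, and let $N$ be the product of the primes used. An integer encodes the assignment in which a variable is true exactly when its prime divides the integer. For a clause $C$, let $M_C$ be the product of the primes of its variables. The integers satisfying $C$ form a nonempty set $R_C$ of residue classes modulo $M_C$, and $M_C$ is polynomially bounded. Let $K=\lceil\log_2(N+1)\rceil$ and $T=2^{K+1}N$.

For $x<1$, write $w=1-x$ and $t=1/w$. The tangents of $\varphi$ are the functions $L_q(x)=2q-1-q^2w$ for $q>0$, and
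\begin{equation}\label{eq:tangent}
L_q(x)=\varphi(x)-w\,(t-q)^2.
\end{equation}
For each modulus $M\le N$ and residue $\rho$, we will construct a monotone circuit with $O(K)$ gates such that
\begin{equation}\label{eq:ap}
A_{M,\rho}(x)\le\varphi(x)-w\dist(t,\rho+M\bZ)^2\quad\text{for all }x<1,
\end{equation}
with equality when $t\in[T,T+N]$.

Let $h_j=M2^{K-j}$ and $\sigma_j=\sum_{i=j}^{K-1}h_i^2/4$ for $0\le j\le K$, so that $\sigma_0\le h_0^2/3$ and $\sigma_K=0$. Let $q$ be the largest integer in $\rho+M\bZ$ that is at most $T$. Then $q>T-M\ge h_0$ and $q+h_0>T+M(2^K-1)\ge T+N$. Define
\begin{align*}
E_0&=L_q+\sigma_0w, & E_{j+1}&=\max\{E_j,D_j\}-h_j^2w/4,\\
D_0&=L_{q+h_0}+\sigma_0w, & D_{j+1}&=(E_j+D_j)/2,
\end{align*}
and let $A_{M,\rho}=\max\{E_K,D_K\}$. The coefficients of $x$ in $E_0$ and $D_0$ are at least $q^2-\sigma_0\ge0$, and $-w=x-1$. So this is a monotone circuit.

Define $e_j$ and $o_j$ by $E_j=\varphi+w(\sigma_j-e_j)$ and $D_j=\varphi+w(\sigma_j-o_j)$. By \eqref{eq:tangent} and the recursion,
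\[
e_0=(t-q)^2,\quad o_0=(t-q-h_0)^2,\quad e_{j+1}=\min\{e_j,o_j\},\quad o_{j+1}=\frac{e_j+o_j}{2}-\frac{h_j^2}{4}.
\]
Let $\Delta_j=\dist(t,q+2h_j\bZ)$ and $\Delta'_j=\dist(t,q+h_j+2h_j\bZ)$. We claim that $e_j\ge\Delta_j^2$ and $o_j\ge(\Delta'_j)^2$, with equality when $t\in[q,q+h_0]$. This is clear for $j=0$. For the inductive step, note that $\Delta_j+\Delta'_j=h_j$, that $\Delta_{j+1}=\min\{\Delta_j,\Delta'_j\}$, and that $\Delta'_{j+1}=|\Delta_j-\Delta'_j|/2$. Hence
\[
(\Delta'_{j+1})^2=\frac{\Delta_j^2+(\Delta'_j)^2}{2}-\frac{h_j^2}{4}.
\]
So the squared distances obey the same nondecreasing recursion as $(e_j,o_j)$, which proves the claim. Since $h_K=M$, we obtain \eqref{eq:ap}.

Now let
\[
A=\frac1k\sum_C\,\max_{\rho\in R_C}A_{M_C,\rho}.
\]
If the formula is satisfiable, the Chinese remainder theorem gives an integer $t\in[T,T+N]$ satisfying every clause. Since $T\ge4$, the point $x^*=1-1/t$ proves (a). If it is unsatisfiable, then for any $x<1$ an integer nearest to $t$ violates some clause. All integers satisfying that clause are at distance at least $1/2$ from $t$. By \eqref{eq:ap}, the term of that clause is at most $\varphi(x)-w/4$, and every other term is at most $\varphi(x)$. This proves (b).
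\end{proof}

\begin{lemma}\label{lem:scale}
From $A$, one can compute in polynomial time an integer $G\ge1$, a rational $\zeta\in(0,1/(8G)]$, and a discounted circuit with $f_J=\zeta A$, such that $|A(x)|\le G$ and $|f_v(x)|\le3$ for all $v$ and all $x\in[0,3]$.
\end{lemma}
\begin{proof}
Let $g_0=x,g_1,g_2,\dots$ be the gates of $A$, with the output last. Choose $G\ge1$ to bound all coefficients and the absolute values of all gates on $[0,3]$. Propagating bounds through the circuit gives such a $G$ with polynomially many bits. Let $\xi=\gamma^2/(8G)$. We produce $\xi^jg_j$ for $j=1,2,\dots$ in turn, and take $\zeta=\xi^j$ for the last index $j$.

Constants are produced directly. Once $\xi^ag_a$ is available, averaging it with $f_1=0$ produces $c\,g_a$ for any rational $c\in[0,\gamma\xi^a]$. If $g_j=\max\{g_a,g_b\}$, produce $(\xi^j/\gamma)g_a$ and $(\xi^j/\gamma)g_b$ and apply a maximum gate. If $g_j=c_ag_a+c_bg_b$, produce $(2c_a\xi^j/\gamma)g_a$ and $(2c_b\xi^j/\gamma)g_b$ and average them with $\theta=1/2$. These multiples are in the allowed range because $2G\xi\le\gamma^2$. Every gate produced equals $c\,g_a$ for some $a$ and some $0\le c\le\xi^a$. On $[0,3]$, its absolute value is at most $3$ if $a=0$, and at most $\xi G\le1$ otherwise.
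\end{proof}

From now on, consider the game of Section~\ref{sec:game} for this circuit and this $\zeta$.

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then some EFCE has welfare at least $Z$.
\end{lemma}
\begin{proof}
We first bound the punishment values. Consider the profile in which every keeper quits, and the player in each choice state takes an action with the largest immediate reward for herself. We check that it is subgame-perfect at all checkpoints and choice states, using one-step deviations.

In a choice state, both actions are followed by utility $-Z$ for the acting player. So her choice is optimal, and she receives at most $2\tau/\delta-\delta Z$. A keeper receives $0$ by quitting. By staying, she receives $0$ at a leaf or a maximum gate. At an average gate, player 1 chooses $a$, so the keeper receives $-\tau(1-\theta)\le0$. At $Y$ and at $0$, the keeper also acts in the choice state, and receives at most $2\tau-\gamma Z<0$. So the profile is subgame-perfect. It follows that the acting player's punishment value is at most $0$ at a checkpoint and at most $2\tau/\delta-\delta Z$ at a choice state. Also $p_1(\si)=0$, since player 2 can quit at checkpoint $0$.

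Take $x^*$ from Lemma~\ref{lem:circuit}, and let $z=A(x^*)=\varphi(x^*)$ and $y=z/(2(z+2))$. Then
\begin{equation}\label{eq:loop}
\frac{4y}{1+2y}=\frac{z}{1+z}=x^*.
\end{equation}
Consider the following stationary policy. It recommends in at $\si$, and staying at every checkpoint. At a maximum gate it selects an input with the larger value at $x^*$, and at an average gate it selects $a$ with probability $\theta$. At $Y$ it selects $J$ with probability $2/(z+2)$. At $0$ it selects $Y$ with probability $1/(1+2y)$.

We claim that its utilities are $(f_v(x^*),0)$ at each checkpoint $v\in\{0,\dots,J\}$, $(0,y)$ at $Y$, and $(0,0)$ at $O$. The policy evaluation equations have a unique solution, so it suffices to check them. They clearly hold at leaves and maximum gates. They hold at average gates because the two transfers cancel in expectation. At $Y$ and $0$ they read
\begin{align*}
\frac{2}{z+2}\,(\gamma\zeta z,0)+\frac{z}{z+2}\,(-2\gamma\zeta,1/2)&=(0,y),\\
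\frac{1}{1+2y}\,(0,\gamma y)+\frac{2y}{1+2y}\,(2,-\gamma/2)&=(x^*,0),
\end{align*}
and the second holds by \eqref{eq:loop}.

So every keeper expects exactly $0$. In a choice state, either recommendation gives the acting player at least $-2\tau/\delta-3\delta=2\tau/\delta-\delta Z$. At $\si$ the utilities are $(\delta(x^*-3/4),Z)$, and the first coordinate is nonnegative. Thus \eqref{eq:ic} holds with $\eps=0$, and the welfare is at least $Z$.
\end{proof}

The converse must cover all history-dependent policies, including those that sometimes recommend quitting or leave a keeper with positive utility. Set
\[
\Lambda=\frac{1}{\gamma\zeta},\qquad \eta=\frac{(1-\gamma)^2\zeta}{2000\,kJG^3},\qquad \eps=\frac{\eta}{2\Lambda}.
\]

\begin{lemma}\label{lem:sound}
If the formula is unsatisfiable, then every $\eps$-EFCE recommends out with probability $1$.
\end{lemma}
\begin{proof}
For a checkpoint $g$ and a weight vector $\lambda\in\bR^2$, let
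\[
V_g(\lambda)=\sup_{u\in W_g}\lambda\cdot\bigl(u+(\eps,\eps)\bigr).
\]
This function is positively homogeneous. The keeper $i$ can secure $0$ by quitting, so $u_i+\eps\ge0$ on $W_g$. Therefore
\begin{equation}\label{eq:mono}
V_g\text{ is nondecreasing in the weight of the keeper of }g.
\end{equation}
For $\lambda\in[1,\Lambda]^2$, quitting has weighted value at most $-Z$, and $\lambda\cdot(\eps,\eps)\le\eta$. Applying Lemma~\ref{lem:sets} at $g$ and at its choice state gives
\begin{equation}\label{eq:step}
V_g(\lambda)\le\eta+
\begin{cases}
\max\{-Z,\ \lambda\cdot d\} & \text{at a leaf with reward }d,\\
\max\{-Z,\ \max_e(\lambda\cdot d_e+\gamma V_{g_e}(\lambda))\} & \text{at a fork.}
\end{cases}
\end{equation}
All weights used below lie in $[1,\Lambda]$. All upper bounds derived below are at least $-3$, so the term $-Z$ never matters. In particular, $V_1(\lambda)\le\eta$ and $V_O(\lambda)\le\eta$.

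Let $\mu_v=V_v(1,\kappa_v)$ for $0\le v\le J$, and let $x=\max\{0,\mu_0\}$. By \eqref{eq:mono}, whenever $a<v$ and $\kappa\in[\kappa_v,\kappa_v+\nu]$,
\begin{equation}\label{eq:slopes}
\mu_v\le V_v(1,\kappa)\qquad\text{and}\qquad V_a(1,\kappa)\le\mu_a.
\end{equation}

\emph{Step 1: $x\le3$.}
At a fork $v\ge1$, the vector $(1,B_v)$ is orthogonal to both $d_e$. So \eqref{eq:step}, \eqref{eq:slopes} and induction give $\mu_v\le\max\{1,x\}+v\eta$ for all $v$. Since $\kappa_J=1$, another use of \eqref{eq:step} gives $V_Y(1,1)\le\max\{1,x\}+(J+1)\eta$. By \eqref{eq:mono}, $V_Y(1,\kappa_0)\le\kappa_0V_Y(1,1)$. Applying \eqref{eq:step} at checkpoint $0$, and using $\gamma\kappa_0=1-(1-\gamma)^2$, we get
\[
x\le\max\bigl\{2,\ (1-(1-\gamma)^2)\,x\bigr\}+(J+2)\eta.
\]
As $(J+2)\eta\le(1-\gamma)^2$, this implies $x\le3$.

\emph{Step 2: $\mu_v\le f_v(x)+v\eta$ for all $v$.}
We use induction on $v$. The case $v=0$ holds by the definition of $x$. Constants and maximum gates follow from \eqref{eq:step} and \eqref{eq:slopes} with $\kappa=\kappa_v$. At an average gate, take
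\[
\kappa=B_v+\gamma\,\bigl(f_a(x)-f_b(x)\bigr)/\tau.
\]
By Step 1 and Lemma~\ref{lem:scale}, $|\kappa-B_v|\le6/\tau=\nu/2$, so \eqref{eq:slopes} applies. For this weight, the two actions have the same bound:
\[
\tau(1-\theta)(B_v-\kappa)+\gamma f_a(x)=-\tau\theta(B_v-\kappa)+\gamma f_b(x)=f_v(x).
\]
Now \eqref{eq:step} completes the induction.

\emph{Step 3: going around the loop.}
Let $z_0=\max\{0,A(x)\}\le G$ and $z=z_0+J\eta/\zeta\le G+1$. Step 2 gives $V_J(1,1)\le\zeta z$. Set
\[
y=\frac{z}{2(z+2)},\qquad \beta_1=\frac{1}{2\gamma\zeta(z+2)},\qquad \beta_2=\frac{4}{\gamma(1+2y)}.
\]
We have $1\le\beta_1\le\Lambda$ because $\zeta(G+3)\le1/2$, and $\kappa_0\le\beta_2\le4/\gamma\le\Lambda$ because $0\le y\le1/2$.

By \eqref{eq:mono}, $V_J(\beta_1,1)\le\beta_1V_J(1,1)\le\beta_1\zeta z$. Moreover,
\[
\gamma\beta_1\zeta z=-2\gamma\zeta\beta_1+\tfrac12=y.
\]
So \eqref{eq:mono} and \eqref{eq:step} at $Y$ give $V_Y(1,1)\le V_Y(\beta_1,1)\le y+2\eta$. In the same way, $V_Y(1,\beta_2)\le\beta_2(y+2\eta)$, and
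\[
\gamma\beta_2y=2-\frac{\gamma\beta_2}{2}=\frac{z}{1+z}.
\]
So \eqref{eq:mono} and \eqref{eq:step} at $0$ give $\mu_0\le V_0(1,\beta_2)\le z/(1+z)+9\eta$. The function $z/(1+z)$ is nonnegative and $1$-Lipschitz for $z\ge0$. Therefore
\begin{equation}\label{eq:fixed}
x-\frac{z_0}{1+z_0}\le\Bigl(\frac J\zeta+9\Bigr)\eta\le\frac{1}{200\,kG^3}.
\end{equation}

\emph{Step 4: $x<1/2$.}
Suppose $x\ge1/2$. The left side of \eqref{eq:fixed} equals $D/(1+z_0)$, where $D=x-z_0(1-x)$. If $z_0=0$ or $1-x\le1/(4G)$, then $D\ge1/4$. Otherwise $z_0=A(x)$ and $x<1$, so Lemma~\ref{lem:circuit}(b) gives
\[
D\ge\frac{(1-x)^2}{4k}\ge\frac{1}{64\,kG^2}.
\]
In both cases $D/(1+z_0)\ge1/(128\,kG^3)$, which contradicts \eqref{eq:fixed}.

Finally, every $u\in W_0$ satisfies $u_2+\eps\ge0$, and hence $u_1\le\mu_0<1/2$. If in were recommended, player 1 would expect less than $-3\delta/4+\delta/2<-\eps$. This violates \eqref{eq:ic}, since out guarantees her $0$.
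\end{proof}

We turn to the upper bound, for an arbitrary game. A {\em finite-memory mediator} has a finite set $\Omega$ of modes and an initial mode $\omega_0$. In state $s$ and mode $\omega$, she recommends an action $a(s,\omega)$ and draws her next mode from a distribution $q(\cdot\mid s,\omega)$. The onward utilities are the unique solution of
\begin{equation}\label{eq:eval}
U(s,\omega)=r(s,a)+\delta\sum_{s',\omega'}P(s,a,s')\,q(\omega'\mid s,\omega)\,U(s',\omega'),\qquad a=a(s,\omega).
\end{equation}
In the induced policy $\pi$, each $Q^\pi(h,s,a)$ is an average of vectors $U(s,\omega)$. So $\pi$ is an $\eps$-EFCE whenever $U(s,\omega)\in H_s$ for all $s$ and $\omega$.

\begin{lemma}\label{lem:memory}
Let $\eps=0$. There is a mediator with at most $6nm+1$ modes such that $U(s,\omega)\in H_s$ for all $s$ and $\omega$, and $\alpha\cdot U(\si,\omega_0)=\OPT$.
\end{lemma}
\begin{proof}
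For a family $X=(X_s)$ of compact convex sets, define
\[
C_{s,a}(X)=r(s,a)+\delta\sum_{s'}P(s,a,s')X_{s'},\qquad \Phi(X)_s=\conv\bigcup_a\bigl(C_{s,a}(X)\cap H_s\bigr).
\]
As in \cite{aps}, iterate $\Phi$ from the squares $[-1/(1-\delta),1/(1-\delta)]^2$. The iterates are compact, convex and decreasing, and they contain the nonempty sets $W_s$ by Lemma~\ref{lem:sets}. Let $X$ be their intersection. Monotonicity gives $\Phi(X)\subseteq X$. Conversely, a point of $X_s$ has a decomposition into action probabilities and continuation vectors from each iterate, and a convergent subsequence gives a decomposition from $X$. So $\Phi(X)=X$. Write $C_{s,a}=C_{s,a}(X)$.

A {\em direction} is an ordered basis $\omega=(\lambda,\lambda')$ of $\bR^2$. It orders the plane lexicographically by $(\lambda\cdot u,\lambda'\cdot u)$, and each nonempty compact set $S$ has a unique greatest point $\tp_\omega S$. The top of a nonnegative Minkowski combination is the same combination of the tops. The top of the convex hull of finitely many compact sets is the top of one of them. Every extreme point of a planar compact convex set is its top in some direction, since it is an endpoint of the face cut out by a supporting line.

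Call the endpoints of the segment $C_{s,a}\cap\partial H_s$ the {\em pivots} of $(s,a)$. There are at most $2nm$ pivots in total. Write each one as a convex combination of at most three extreme points of $C_{s,a}$, and choose for each of these a direction in which it is the top. Let $\Omega$ consist of the chosen directions and a direction $\omega_0$ whose first vector is $\alpha$ (any direction if $\alpha=0$).

For a state $s$ and $\omega\in\Omega$, let $u=\tp_\omega X_s$. Choose $a=a(s,\omega)$ such that $u=\tp_\omega(C_{s,a}\cap H_s)$. If $u=\tp_\omega C_{s,a}$, the mediator keeps her mode. Otherwise $u\in\partial H_s$, since from the interior of $H_s$ we could move slightly toward $\tp_\omega C_{s,a}$. Then $u$ is the top of the segment $C_{s,a}\cap\partial H_s$, so it is a pivot. In this case the mediator draws her next mode according to the convex combination chosen for that pivot. In both cases,
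\[
\tp_\omega X_s=\sum_{\omega'}q(\omega'\mid s,\omega)\tp_{\omega'}C_{s,a}
=r(s,a)+\delta\sum_{s',\omega'}P(s,a,s')\,q(\omega'\mid s,\omega)\tp_{\omega'}X_{s'}.
\]
So $U(s,\omega)=\tp_\omega X_s\in H_s$ solves \eqref{eq:eval}, and the mediator implements an EFCE. It is optimal because $U(\si,\omega_0)$ maximizes $\alpha\cdot u$ over $X_{\si}\supseteq W_{\si}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), apply Lemmas~\ref{lem:circuit} and~\ref{lem:scale}, build the game of Section~\ref{sec:game}, and divide all rewards and $\eps$ by $Z$. The game has $O(J)$ states, and all numbers have polynomially many bits. The two claims are Lemmas~\ref{lem:complete} and~\ref{lem:sound}. Taking $\alpha=(1,1)$ and $b=1$ shows that \textsc{Gap-EFCE} is $\NP$-hard.

For (ii), a certificate consists of the vectors $p_1,p_2$ and a mediator with at most $6nm+1$ modes and rational probabilities. Each $p_i$ has polynomially many bits, because it is the value of a deterministic stationary profile. The verifier checks Shapley's equations and solves the linear system \eqref{eq:eval}. It accepts if $U_{\ap(s)}(s,\omega)\ge p_{\ap(s)}(s)-\eps$ for all $s,\omega$ and $\alpha\cdot U(\si,\omega_0)\ge b-\eps$. If it accepts, then some $\eps$-EFCE has objective value at least $b-\eps$.

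Conversely, suppose $\OPT\ge b$. Take the mediator of Lemma~\ref{lem:memory}, and round each distribution $q(\cdot\mid s,\omega)$ to a rational distribution within $\ell_1$ distance $\eps(1-\delta)^2/2$. Polynomially many bits suffice. Since $\|U\|_\infty\le1/(1-\delta)$, the new utilities $U'$ satisfy
\[
\|U'-U\|_\infty\le\delta\|U'-U\|_\infty+\eps(1-\delta)/2.
\]
Thus $\|U'-U\|_\infty\le\eps/2$, and the verifier accepts.

Finally, by Lemma~\ref{lem:memory}, $\OPT\ge b$ holds exactly when there are real $p$, $q$ and $U$, with each $q(\cdot\mid s,\omega)$ a distribution, that satisfy Shapley's equations, \eqref{eq:eval}, and the verifier's inequalities with $\eps=0$. With one disjunction over actions for each pair $(s,\omega)$, this is an existential sentence over the reals of polynomial size.
\end{proof}

\section{Future Research}

The exact threshold problem is $\NP$-hard and lies in $\exists\bR$, and we do not know whether it is in $\NP$. The mediator of Lemma~\ref{lem:memory} is described by polynomial equations, and rounding her probabilities may violate a binding constraint.

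Our hard games are finely tuned: whether cooperation survives depends on exponentially small differences between rewards. It would be interesting to know whether optimal equilibria can be computed to high precision in smoothed polynomial time. Another natural case is that of games in which the operator $\Phi$ has a unique nonempty compact fixed point. There, the task of finding the best self-supporting system of promises reduces to finding any such system.

\end{document}
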